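# A short error analysis of a time discretization scheme for a nonstandard viscous Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Krejčí, Podio-Guidugli and Sprekels proved that a semi-implicit time discretization of a phase segregation model converges with order one. We give a shorter proof, which needs no preliminary estimates of the discrete solution. A single energy inequality, valid both for the scheme and for the continuous problem, bounds the global error by the displacement of the exact solution during the first time step. The estimate of order one follows, as do the convergence theorem and the estimate of order one half. The last of these is obtained under a weaker assumption on the initial data.

## 1. Introduction

The subject of this note is a system that originates in Podio-Guidugli's model [9] of phase segregation on an atomic lattice. Its unknowns are the chemical potential $\mu\ge0$ and the order parameter $\rho\in(0,1)$. Given a domain $\Omega\subset\mathbb R^3$ with boundary $\Gamma$ and a final time $T$, it reads

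$$(1+2g(\rho))\,\partial_t\mu+\mu\,\partial_tg(\rho)-\Delta\mu=0\quad\text{in }Q:=\Omega\times(0,T),\tag{1.1}$$

$$\partial_t\rho-\Delta\rho+f'(\rho)=\mu g'(\rho)\quad\text{in }Q,\tag{1.2}$$

$$\partial_\nu\mu=\partial_\nu\rho=0\ \text{ on }\Gamma\times(0,T),\qquad \mu(0)=\mu_0,\quad\rho(0)=\rho_0.\tag{1.3}$$

The function $g$ is smooth and nonnegative. The potential $f$ may have several wells, and its derivative is singular at $0$ and $1$. Well-posedness was studied in [5, 7].

With $h=T/N$, $\gamma_n=g(\rho_n)$ and $\delta_hz_n=(z_{n+1}-z_n)/h$, the scheme introduced in [4] is

$$(1+2\gamma_n)\,\delta_h\mu_n+\mu_{n+1}\,\delta_h\gamma_n-\Delta\mu_{n+1}=0,\tag{1.4}$$

$$\delta_h\rho_n-\Delta\rho_{n+1}+f'(\rho_{n+1})=\mu_ng'(\rho_n),\tag{1.5}$$

with homogeneous Neumann conditions. The main result of [4] is an error estimate of order $h$, and we know of no other proof of it. The argument there starts with six a priori estimates for the discrete solution and a passage to the limit by compactness and monotonicity. One further estimate and a comparison with the exact solution give the order $h^{1/2}$. The order $h$ requires two more estimates, which involve second differences in time.

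Our argument uses bounds on the exact solution only. We write the scheme as a difference equation in continuous time, in such a way that the step $0$ gives back (1.1)–(1.2). For this family of problems we prove one stability inequality, and we apply it twice.

- With step $0$, it bounds the time translations of the exact solution by its initial displacement.
- With step $h$, it bounds the error by those translations.

The rate is then read off from the behavior of the exact solution on $(0,h)$. The uniform bounds on the discrete solution come last, as consequences of the error estimate.

The ingredients have the following antecedents. The discrete energy identity for (1.4) is from [4]. Energy estimates for the difference of two solutions, of the kind used below, appear in [4, 5, 6]. Estimating time translations through continuous dependence is classical in nonlinear semigroup theory [3]. Time averages of the exact equation are used in error analysis in [1, 2], and [2] measures the error in norms defined by translations. Cutting off a nonlinearity and recovering bounds from the error estimate are standard devices; see, e.g., [8, 11]. Our contribution is to combine these ideas so that the separate estimates of [4] become unnecessary.

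Section 2 contains the assumptions and statements. In Section 3 we solve a cut-off version of the scheme, and in Section 4 we prove the stability inequality. Section 5 gives the general error bound, the removal of the cut-off, and convergence. The order one is obtained in Section 6.

## 2. Main results

Let $\Omega\subset\mathbb R^3$ be open, bounded, connected and smooth. We put

$$H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_\nu v=0\text{ on }\Gamma\},\qquad A:=I-\Delta .$$

On $W$ we use the norm $\|v\|_W:=\|Av\|_H$, which is equivalent to the $H^2$ norm by elliptic regularity. Note that $(Av,w)_H=(v,w)_V$ for $v\in W$ and $w\in V$. The assumptions are those of [4]:

$$\begin{gathered}f=f_1+f_2,\qquad f_1\in C^2(0,1)\text{ is convex and nonnegative},\qquad f_2\in C^2([0,1]),\\ f_1'(0+)=-\infty,\qquad f_1'(1-)=+\infty,\end{gathered}\tag{2.1}$$

$$g\in C^2([0,1]),\qquad g\ge0,\tag{2.2}$$

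$$\mu_0\in V\cap L^\infty(\Omega),\qquad\mu_0\ge0,\tag{2.3}$$

$$\rho_0\in W,\qquad 0<\inf\rho_0\le\sup\rho_0<1.\tag{2.4}$$

The only result on the system that we quote is the well-posedness of the continuous problem, which is also taken as known in [4].

**Theorem 2.1.** *Assume (2.1)–(2.4). For every $T>0$, problem (1.1)–(1.3) has exactly one solution such that*

$$\mu\in H^1(0,T;H)\cap L^2(0,T;W)\subset C^0([0,T];V),\tag{2.5}$$

$$\rho\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W),\tag{2.6}$$

*$\mu\ge0$, $0<\rho<1$, and $f'(\rho)\in L^\infty(0,T;H)$. For some constants $\rho_*,\rho^*$, it satisfies*

$$\mu\in L^\infty(Q),\qquad 0<\rho_*\le\rho\le\rho^*<1.\tag{2.7}$$

Existence and the boundedness of $\mu$ are results of [7, Section 3]. The bounds on $\rho$ follow by testing (1.2) with $\max\{\rho-\rho^*,0\}$ and $\min\{\rho-\rho_*,0\}$. Here $\rho_*\le\rho_0\le\rho^*$ are chosen so that $f'\le-L$ on $(0,\rho_*]$ and $f'\ge L$ on $[\rho^*,1)$, with $L=\|\mu g'(\rho)\|_{L^\infty(Q)}$. Uniqueness is treated in [5, 7]. It is also the case $\tau=0$ of Lemma 4.1 below, with a cut-off that fits both solutions.

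**Notation 2.2.** For a vector $(z_0,\dots,z_N)$, we set

$$\underline z_h(t):=z_n\ \text{ for }nh\le t<(n+1)h,\ \ n=0,\dots,N,\qquad \overline z_h(t):=\underline z_h(t+h).$$

Thus $\underline z_h$ is defined on $[0,T+h)$. The continuous piecewise affine function on $[0,T]$ with nodal values $z_n$ is denoted by $\widehat z_h$.

The discrete problem starts from $(\mu_0,\rho_0)$. For $n=0,\dots,N-1$, it asks for a solution of (1.4)–(1.5) with

$$\mu_{n+1},\rho_{n+1}\in W,\qquad\mu_{n+1}\ge0,\qquad0<\rho_{n+1}<1,\qquad f'(\rho_{n+1})\in H.\tag{2.8}$$

**Theorem 2.3.** *Assume (2.1)–(2.4). There is $h_0>0$ such that the discrete problem has exactly one solution whenever $h<h_0$.*

**Theorem 2.4.** *Assume (2.1)–(2.4). As $h\to0$,*

$$\begin{aligned}
&\overline\mu_h,\ \underline\mu_h,\ \widehat\mu_h\to\mu&&\text{weakly star in }L^\infty(0,T;V),\\
&\overline\mu_h\to\mu&&\text{weakly in }L^2(0,T;W),\\
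&\overline\rho_h,\ \underline\rho_h,\ \widehat\rho_h\to\rho&&\text{weakly star in }L^\infty(0,T;W),\\
&\partial_t\widehat\mu_h\to\partial_t\mu&&\text{weakly in }L^2(0,T;H),\\
&\partial_t\widehat\rho_h\to\partial_t\rho&&\text{weakly star in }L^\infty(0,T;H)\cap L^2(0,T;V).
\end{aligned}$$

To state the error estimates, we define for $a>0$

$$\|(u,v)\|_{Y(a)}:=\|u\|_{L^\infty(0,a;H)\cap L^2(0,a;V)}+\|v\|_{L^\infty(0,a;V)\cap L^2(0,a;W)},$$

$$\|(u,v)\|_X:=\|(u,v)\|_{Y(T)}+\|\partial_tv\|_{L^2(0,T;H)},$$

and we agree that $\|(u,v)\|_{Y(0)}:=\|u(0)\|_H+\|v(0)\|_V$. The displacement of the exact solution during the first step is

$$\eta(h):=\|(\mu-\mu_0,\rho-\rho_0)\|_{Y(h)}.$$

**Theorem 2.5.** *Assume (2.1)–(2.4). For small $h$,*

$$\|(\widehat\mu_h-\mu,\widehat\rho_h-\rho)\|_X\le c\,\eta(h)\qquad\text{and}\qquad\eta(h)\le c\,h^{1/2}.\tag{2.9}$$

**Theorem 2.6.** *Assume (2.1)–(2.4), $\mu_0\in W$ and $\rho_0\in H^3(\Omega)$. For small $h$,*

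$$\|\widehat\rho_h-\rho\|_{H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W)}+\|\widehat\mu_h-\mu\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\le c\,h.\tag{2.10}$$

**Remark 2.7.** These statements contain the four theorems on the scheme proved in [4]. There, the order $h^{1/2}$ is obtained under the additional assumption $\rho_0\in H^3(\Omega)$, and the $L^2(0,T;W)$ norm is not part of the stated error estimates.

Besides Young's inequality and Gronwall's lemma, we use

$$\int_\Omega|uvw|\le c\,\|u\|_H\|v\|_V\|w\|_V,\qquad\|v\|_{L^\infty(\Omega)}^2\le c\,\|v\|_V\|v\|_W.\tag{2.11}$$

The first inequality follows from $V\subset L^4(\Omega)$. The second is Agmon's inequality in dimension three (see, e.g., [10]).

From now on, $(\mu,\rho)$ is the solution on $(0,2T)$, and (2.5)–(2.7) refer to that interval. The letter $c$ denotes varying constants that depend only on $\Omega$, $T$, $f$, $g$ and the initial data. They are independent of $h$ and of the parameters $\tau$, $s$, $\sigma$ introduced below.

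## 3. Existence

We prove here the uniqueness part of Theorem 2.3 and solve a modified scheme. In Section 5 we show that, for small $h$, the solution of the modified scheme solves the original one.

**Uniqueness.** Let $(\mu_n,\rho_n)$ be given, and let $v$ be the difference of two solutions of (1.5). Since $f_1'$ is monotone, testing by $v$ gives $\|v\|_H^2\le h\sup|f_2''|\,\|v\|_H^2$. Hence $v=0$ for small $h$. Once $\rho_{n+1}$ is known, (1.4) is the linear equation

$$(1+\gamma_n+\gamma_{n+1})\,\mu_{n+1}-h\Delta\mu_{n+1}=(1+2\gamma_n)\,\mu_n.\tag{3.1}$$

It is coercive because $g\ge0$, so it determines $\mu_{n+1}$.

**The cut-off.** Choose an open interval $J\supset[\rho_*,\rho^*]$ and a nonnegative $\zeta\in C_c^\infty(0,1)$ with $\zeta=1$ on $J$. In the rest of the paper we replace $f$ and $g$ by $\zeta f$ and $\zeta g$, extended by zero, without changing notation. Then

$$f,g\in C^2_c(\mathbb R),\qquad g\ge0,\tag{3.2}$$

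and $(\mu,\rho)$ still solves (1.1)–(1.3).

**Solution of the modified scheme.** Let $\mu_n\in V$ be nonnegative and let $\rho_n\in W$. If $h\sup|f''|<1$, the map

$$v\mapsto(I-h\Delta)^{-1}\bigl(\rho_n+h\mu_ng'(\rho_n)-hf'(v)\bigr)$$

is a contraction in $H$ with values in $W$. Its fixed point $\rho_{n+1}$ solves (1.5). The Lax–Milgram lemma and elliptic regularity then provide a solution $\mu_{n+1}\in W$ of (3.1). Testing (3.1) by $\min\{\mu_{n+1},0\}$ shows that $\mu_{n+1}\ge0$. The interpolants in the next two sections are those of this solution.

## 4. Stability

We write $u^{(s)}(t):=u(t+s)$ for time translations. For a step $\tau\in[0,T]$, we set

$$u^+:=u^{(\tau)},\qquad Mu:=\int_0^1u^{(\vartheta\tau)}\,d\vartheta,\qquad Du:=\partial_tMu.$$

Thus $Du=(u^+-u)/\tau$ if $\tau>0$, while $Mu=u$ and $Du=\partial_tu$ if $\tau=0$. In both cases,

$$D(uv)=u\,Dv+v^+Du,\qquad 2u^+Du=D(u^2)+\tau|Du|^2.\tag{4.1}$$

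Consider the system

$$(1+2g(p))\,Dm+m^+Dg(p)-\Delta m^+=0\quad\text{in }Q,\tag{4.2}$$

$$Dp-\Delta p^++f'(p^+)-m\,g'(p)=0\quad\text{in }Q.\tag{4.3}$$

We deal with solutions of two kinds:

- **(a)** $\tau=0$, and $(m,p)$ is a solution with the regularity (2.5)–(2.6) on $(0,T)$ and with $m$ bounded;
- **(b)** $\tau=h$ and $(m,p)=(\underline\mu_h,\underline\rho_h)$. In this case (4.2)–(4.3) is exactly the scheme, and $(Mm,Mp)=(\widehat\mu_h,\widehat\rho_h)$.

Let $R$ and $S$ be the left-hand sides of (4.2) and (4.3) evaluated at the exact solution $(\mu,\rho)$. They vanish if $\tau=0$.

**Lemma 4.1.** *Let $(m,p)$ be as in (a), or as in (b) with $h$ small. Then $e:=m-\mu$ and $r:=p-\rho$ satisfy*

$$\begin{aligned}&\|(Me,Mr)\|_X+\tau^{1/2}\|(De,Dr)\|_{L^2(0,T;H\times V)}\\&\qquad\le c\left(\|(e,r)\|_{Y(\tau)}+\|R\|_{L^2(0,T;V^*)}+\|S\|_{L^2(0,T;H)}\right),\end{aligned}\tag{4.4}$$

*where $c$ does not depend on $(m,p)$.*

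The proof has three steps.

**Two identities.** Put $a:=1+2g(p)$, so that $1\le a\le c$. By subtraction,

$$a\,De+e^+Dg(p)-\Delta e^+=F,\qquad Dr+Ar^+=G,\tag{4.5}$$

where

$$F:=-R-2\bigl(g(p)-g(\rho)\bigr)D\mu-\mu^+D\bigl(g(p)-g(\rho)\bigr),$$

$$G:=-S+r^+-\bigl(f'(p^+)-f'(\rho^+)\bigr)+e\,g'(p)+\mu\bigl(g'(p)-g'(\rho)\bigr).$$

We multiply the first equation in (4.5) by $2e^+$, square the second, and integrate both over $\Omega$. By (4.1) and $Da=2Dg(p)$, we obtain a.e. in $(0,T)$

$$D\int_\Omega ae^2+\tau\int_\Omega a|De|^2+2\|\nabla e^+\|_H^2=2(F,e^+)_H,\tag{4.6}$$

$$D\|r\|_V^2+\tau\|Dr\|_V^2+\|Dr\|_H^2+\|r^+\|_W^2=\|G\|_H^2.\tag{4.7}$$

**Estimate of the right-hand sides.** Define the energy

$$E:=\int_\Omega ae^2+\|r\|_V^2.$$

By (3.2) and the boundedness of $\mu$,

$$\|G\|_H^2\le c\bigl(\|S\|_H^2+E+E^+\bigr).$$

Next, we have $Dg(p)=Dp\int_0^1g'\bigl(p+\vartheta(p^+-p)\bigr)\,d\vartheta$, and the same formula holds for $\rho$. Subtracting the two gives

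$$\bigl|D\bigl(g(p)-g(\rho)\bigr)\bigr|\le c\,|Dr|+c\bigl(|r|+|r^+|\bigr)|D\rho|.$$

Since $D\rho=M\partial_t\rho$, (2.6) yields $\|D\rho\|_H\le c$. Therefore, by (2.7), (2.11) and Young's inequality,

$$\begin{aligned}2(F,e^+)_H&\le c\bigl(\|R\|_{V^*}+\|D\mu\|_H\|r\|_V+\|r\|_V+\|r^+\|_V\bigr)\|e^+\|_V+c\,\|Dr\|_H\|e^+\|_H\\&\le\|e^+\|_V^2+\tfrac12\|Dr\|_H^2+c\,\|R\|_{V^*}^2+c\bigl(1+\|D\mu\|_H^2\bigr)E+c\,E^+.\end{aligned}$$

We add (4.6) and (4.7) and use $\|\nabla e^+\|_H^2\ge\|e^+\|_V^2-E^+$. With

$$\Phi:=\|e^+\|_V^2+\|r^+\|_W^2+\tfrac12\|Dr\|_H^2+\tau\|De\|_H^2+\tau\|Dr\|_V^2,$$

we find that, for some constant $C$,

$$DE+\Phi\le c\bigl(1+\|D\mu\|_H^2\bigr)E+C\,E^++c\bigl(\|R\|_{V^*}^2+\|S\|_H^2\bigr).$$

Now $E^+=E+\tau DE$. If $C\tau\le1/2$, we move $C\tau DE$ to the left and divide by $1-C\tau\in[1/2,1]$. This gives

$$DE+\Phi\le kE+b,\qquad k:=c\bigl(1+\|D\mu\|_H^2\bigr),\qquad b:=c\bigl(\|R\|_{V^*}^2+\|S\|_H^2\bigr).\tag{4.8}$$

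**Integration in time.** We claim that

$$\sup_{[0,T]}ME+\int_0^T\Phi\le c\left(ME(0)+\int_0^Tb\right).\tag{4.9}$$

In case (a), $E$ is absolutely continuous and $\int_0^Tk\le c$ by (2.5). So (4.9) is Gronwall's lemma.

In case (b), for a.e. $\sigma\in(0,h)$ inequality (4.8) holds at all the points $t_n:=\sigma+nh$, $0\le n<N$. There it reads

$$E(t_{n+1})+h\Phi(t_n)\le\bigl(1+hk(t_n)\bigr)E(t_n)+hb(t_n).$$

Since $h\|D\mu(t_n)\|_H^2\le\int_{t_n}^{t_{n+1}}\|\partial_t\mu\|_H^2$, we have $h\sum_{n<N}k(t_n)\le c$ uniformly in $\sigma$. Iteration therefore yields

$$\max_{0\le n\le N}E(\sigma+nh)+h\sum_{n<N}\Phi(\sigma+nh)\le c\Bigl(E(\sigma)+h\sum_{n<N}b(\sigma+nh)\Bigr).$$

We take the mean over $\sigma\in(0,h)$. The two sums become $\int_0^T\Phi$ and $\int_0^Tb$, and $E(\sigma)$ becomes $ME(0)$. For $t\in[0,T]$, the interval $[t,t+h)$ contains exactly one of the points $\sigma+nh$, $0\le n\le N$. Hence $ME(t)$ is at most the mean of the maximum, and (4.9) follows.

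To conclude, note that $ME(0)\le c\,\|(e,r)\|_{Y(\tau)}^2$ and $\partial_tMr=Dr$. Moreover, Jensen's inequality gives

$$\|Me\|_H^2+\|Mr\|_V^2\le ME,$$

$$\int_0^T\bigl(\|Me\|_V^2+\|Mr\|_W^2\bigr)\le\int_0^{T+\tau}\bigl(\|e\|_V^2+\|r\|_W^2\bigr)\le\|(e,r)\|_{Y(\tau)}^2+\int_0^T\Phi .$$

Thus (4.9) implies (4.4). $\square$

## 5. Convergence

In this section we complete the proof of Theorem 2.3 and prove Theorems 2.4 and 2.5.

**The first time step.** For $0\le t\le h$, (2.5)–(2.6) give

$$\|\mu(t)-\mu_0\|_H+\|\rho(t)-\rho_0\|_V\le\int_0^h\bigl(\|\partial_t\mu\|_H+\|\partial_t\rho\|_V\bigr)\le c\,h^{1/2}.$$

The two $L^2$ norms in $\eta(h)$ are also at most $c\,h^{1/2}$, because $\mu$ is bounded in $V$ and $\rho$ is bounded in $W$. Hence

$$\eta(h)\le c\,h^{1/2}.\tag{5.1}$$

**Translations of the exact solution.** The system is autonomous, so $(\mu^{(s)},\rho^{(s)})$ is a solution of kind (a) for $0\le s\le h$. Lemma 4.1 with $\tau=0$ yields

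$$\|(\mu^{(s)}-\mu,\rho^{(s)}-\rho)\|_X\le c\bigl(\|\mu(s)-\mu_0\|_H+\|\rho(s)-\rho_0\|_V\bigr)\le c\,\eta(h).\tag{5.2}$$

By the triangle inequality, $(\mu^{(h)}-\mu^{(s)},\rho^{(h)}-\rho^{(s)})$ is also bounded by $c\,\eta(h)$ in $X$.

**Consistency.** From now on $\tau=h$. We apply $M$ to (1.1) and (1.2), and subtract the resulting equations from the definitions of $R$ and $S$. Since $M\partial_t=D$, we obtain

$$R=\frac1h\int_0^h\Bigl\{2\bigl(g(\rho)-g(\rho^{(s)})\bigr)\partial_t\mu^{(s)}+\bigl(\mu^{(h)}-\mu^{(s)}\bigr)\partial_tg(\rho^{(s)})-\Delta\bigl(\mu^{(h)}-\mu^{(s)}\bigr)\Bigr\}\,ds,$$

$$S=\frac1h\int_0^h\Bigl\{-\Delta\bigl(\rho^{(h)}-\rho^{(s)}\bigr)+f'(\rho^{(h)})-f'(\rho^{(s)})+\mu^{(s)}g'(\rho^{(s)})-\mu g'(\rho)\Bigr\}\,ds.$$

Recall that $\partial_t\mu\in L^2(0,2T;H)$, that $\partial_t\rho\in L^\infty(0,2T;H)$, and that $\mu$ is bounded. By (2.11), (3.2) and the inequality $\|\Delta v\|_{V^*}\le\|v\|_V$ for $v\in W$,

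$$\|R\|_{L^2(0,T;V^*)}\le c\sup_{0\le s\le h}\Bigl(\|\rho^{(s)}-\rho\|_{L^\infty(0,T;V)}+\|\mu^{(h)}-\mu^{(s)}\|_{L^2(0,T;V)}\Bigr),$$

$$\|S\|_{L^2(0,T;H)}\le c\sup_{0\le s\le h}\Bigl(\|\rho^{(h)}-\rho^{(s)}\|_{L^2(0,T;W)}+\|\rho^{(s)}-\rho\|_{L^2(Q)}+\|\mu^{(s)}-\mu\|_{L^2(Q)}\Bigr).$$

In view of (5.2), both are at most $c\,\eta(h)$.

**The error bound.** We now use Lemma 4.1 in case (b). On $(0,h)$ we have $(e,r)=(\mu_0-\mu,\rho_0-\rho)$, so $\|(e,r)\|_{Y(h)}=\eta(h)$. Therefore

$$\|(Me,Mr)\|_X+h^{1/2}\|(De,Dr)\|_{L^2(0,T;H\times V)}\le c\,\eta(h).\tag{5.3}$$

Furthermore,

$$(\widehat\mu_h-\mu,\widehat\rho_h-\rho)=(Me,Mr)+\frac1h\int_0^h(\mu^{(s)}-\mu,\rho^{(s)}-\rho)\,ds.$$

By (5.1)–(5.3), this proves (2.9) for the modified scheme.

**Removal of the cut-off.** Let $Z$ be a Hilbert space, and let $z$ be a $Z$-valued function that is affine on each interval $I=(nh,(n+1)h)$. A direct computation gives $\sup_I\|z\|_Z^2\le6h^{-1}\int_I\|z\|_Z^2$. Hence, for every $w\in L^\infty(0,T;Z)$,

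$$\|z\|_{L^\infty(0,T;Z)}^2\le12\,h^{-1}\|z-w\|_{L^2(0,T;Z)}^2+12\,\|w\|_{L^\infty(0,T;Z)}^2.$$

We take for $(z,w,Z)$ the triples $(\widehat\mu_h,\mu,V)$, $(\widehat\rho_h,\rho,W)$ and $(\partial_t\widehat\rho_h,\partial_t\rho,H)$. Then (2.9) gives

$$\|\widehat\mu_h\|_{L^\infty(0,T;V)}+\|\widehat\rho_h\|_{L^\infty(0,T;W)}+\|\partial_t\widehat\rho_h\|_{L^\infty(0,T;H)}\le c.\tag{5.4}$$

Agmon's inequality, (2.9) and (5.4) now imply

$$\|\widehat\rho_h-\rho\|_{L^\infty(Q)}^2\le c\,\|\widehat\rho_h-\rho\|_{L^\infty(0,T;V)}\|\widehat\rho_h-\rho\|_{L^\infty(0,T;W)}\le c\,h^{1/2}.$$

Since $\widehat\rho_h$ is continuous on $\overline Q$, for small $h$ every $\rho_n$ takes its values in $J$. On $J$, the cut-off changes none of $f'$, $g$, $g'$. The solution of the modified scheme therefore solves the original scheme and satisfies (2.8). Together with the uniqueness shown in Section 3, this proves Theorems 2.3 and 2.5. $\square$

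**Proof of Theorem 2.4.** By (5.4), the piecewise constant interpolants of $(\mu_n)$ and $(\rho_n)$ are bounded in $L^\infty(0,T;V)$ and $L^\infty(0,T;W)$, respectively. Next,

$$(\partial_t\widehat\mu_h,\partial_t\widehat\rho_h)=(De,Dr)+(M\partial_t\mu,M\partial_t\rho),$$

which is bounded in $L^2(0,T;H\times V)$ by (5.1), (5.3) and (2.5)–(2.6). Equation (1.4) and the embedding $V\subset L^4(\Omega)$ then give

$$\|\overline\mu_h\|_{L^2(0,T;W)}\le c\,\|\partial_t\widehat\mu_h\|_{L^2(Q)}+c\,\|\overline\mu_h\|_{L^\infty(0,T;V)}\bigl(1+\|\partial_t\widehat\rho_h\|_{L^2(0,T;V)}\bigr)\le c.$$

So every family in the statement is bounded in the space indicated there. Finally, $\overline z_h$ and $\underline z_h$ differ from $\widehat z_h$ by at most $h\|\partial_t\widehat z_h\|_{L^2(Q)}$ in $L^2(Q)$. By (2.9), all the interpolants thus converge in $L^2(Q)$ to $\mu$ or to $\rho$. This identifies the weak limits, including those of the time derivatives. $\square$

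## 6. Proof of Theorem 2.6

By Theorem 2.5, it is enough to show that $\eta(h)\le c\,h$. This concerns the continuous problem alone. The functions $u:=\mu-\mu_0$ and $v:=\rho-\rho_0$ vanish at $t=0$, take values in $W$ for a.e. $t$, and solve

$$(1+2g(\rho))\,\partial_tu+u\,\partial_tg(\rho)-\Delta u=F_0:=\Delta\mu_0-\mu_0\,\partial_tg(\rho),\tag{6.1}$$

$$\partial_tv+Av=G_0:=\Delta\rho_0+v-f'(\rho)+\mu g'(\rho).\tag{6.2}$$

We have $F_0\in L^\infty(0,T;H)$, because $\mu_0\in W\subset L^\infty(\Omega)$ and $\partial_t\rho\in L^\infty(0,T;H)$. We also have $G_0\in L^\infty(0,T;V)$, because $\rho_0\in H^3(\Omega)$ and both $\mu$ and $\rho$ belong to $L^\infty(0,T;V)\cap L^\infty(Q)$.

We test (6.1) by $2u$ and (6.2) by $2Av$. With $E_0:=\int_\Omega(1+2g(\rho))u^2+\|v\|_V^2$, the sum is

$$\frac{d}{dt}E_0+2\|\nabla u\|_H^2+2\|v\|_W^2=2(F_0,u)_H+2(G_0,v)_V\le c\,E_0^{1/2}.$$

Let $K:=\max_{[0,h]}E_0$. Since $E_0(0)=0$, integration gives

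$$K+\int_0^h\bigl(\|\nabla u\|_H^2+\|v\|_W^2\bigr)\le c\,h\,K^{1/2}.$$

Thus $K^{1/2}\le c\,h$, and the whole left-hand side is at most $c\,h^2$. Hence $\eta(h)\le c\,h$, and (2.10) follows. $\square$

## References

[1] L. C. Berselli, M. Růžička, *Space-time discretization for nonlinear parabolic systems with $p$-structure*, arXiv:2001.09888.

[2] D. Breit, L. Diening, J. Storn, J. Wichmann, *The parabolic $p$-Laplacian with fractional differentiability*, arXiv:2004.09919.

[3] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, Amsterdam, 1973.

[4] P. Colli, G. Gilardi, P. Krejčí, P. Podio-Guidugli, J. Sprekels, *Analysis of a time discretization scheme for a nonstandard viscous Cahn–Hilliard system*, ESAIM Math. Model. Numer. Anal. **48** (2014), 1061–1087; arXiv:1304.4503.

[5] P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, *Well-posedness and long-time behavior for a nonstandard viscous Cahn–Hilliard system*, SIAM J. Appl. Math. **71** (2011), 1849–1870; arXiv:1103.4585.

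[6] P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, *Distributed optimal control of a nonstandard system of phase field equations*, Contin. Mech. Thermodyn. **24** (2012), 437–459; arXiv:1106.3668.

[7] P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, *Global existence and uniqueness for a singular/degenerate Cahn–Hilliard system with viscosity*, J. Differential Equations **254** (2013), 4217–4244; arXiv:1205.4979.

[8] B. Li, W. Sun, *Error analysis of linearized semi-implicit Galerkin finite element methods for nonlinear parabolic equations*, arXiv:1208.4698.

[9] P. Podio-Guidugli, *Models of phase segregation and diffusion of atomic species on a lattice*, Ric. Mat. **55** (2006), 105–118.

[10] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed., Springer, New York, 1997.

[11] V. Thomée, *Galerkin Finite Element Methods for Parabolic Problems*, 2nd ed., Springer, Berlin, 2006.
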